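\documentclass[runningheads]{llncs}
\usepackage{amsmath, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\flt}{\mathrm{Flt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lw}{\operatorname{lw}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\unitvec}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\spnewtheorem{prob}{Problem}{\bfseries}{}

\begin{document}

\title{Lattice-free simplices with lattice width $2d - O(\sqrt{d})$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Wide lattice-free simplices: a short proof}
\institute{}

\maketitle

\begin{abstract}
By the Flatness theorem, the lattice width of a lattice-free convex body in $\R^d$ is at most a number $\flt(d)$ depending only on $d$.
The best known lower bound, $\flt(d) \ge 2d - O(\sqrt{d})$, is due to Mayrhofer, Schade \& Weltge, who analyzed simplices whose facet normals are discretized exponential functions.

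We give a short and self-contained proof of their theorem.
Applying a bidiagonal linear map to a standard simplex, we obtain a lattice-free simplex with lattice width exactly $2d + 3 - \sqrt{8d+8}$ in every dimension.
Both properties follow by looking at a place where a finite sequence crosses a threshold.
\end{abstract}

\section{Introduction}

We say that a convex body $K \subseteq \R^d$ is \emph{lattice-free} if its interior is disjoint from $\Z^d$.
Such bodies give rise to cutting planes~\cite{balas}, and their structure underlies Lenstra's algorithm for integer programs with a fixed number of variables~\cite{lenstra}.
The relevant measure of their size is the \emph{lattice width}
\[
    \lw(K) := \min_{c \in \Z^d \setminus \{\zero\}} \left( \max_{x \in K} \langle c,x \rangle - \min_{x \in K} \langle c,x \rangle \right).
\]
Let $\flt(d)$ be the supremum of $\lw(K)$ over all lattice-free convex bodies $K \subseteq \R^d$.
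Khinchine's \emph{Flatness theorem}~\cite{khinchine} asserts that $\flt(d) < \infty$.
After a long series of improvements, including~\cite{blps,rr}, Letwin, Reis \& Rothvoss~\cite{lrr} recently showed $\flt(d) = O(d \sqrt{\log d})$.

On the side of lower bounds, the $d$-th dilate of the standard simplex gives $\flt(d) \ge d$.
Hurkens~\cite{hurkens} determined $\flt(2) = 1 + 2/\sqrt{3}$.
Codenotti \& Santos~\cite{cs} found a lattice-free tetrahedron of lattice width $2 + \sqrt{2}$, whose direct sums have lattice width about $1.138d$.
Mayrhofer, Schade \& Weltge~\cite{msw} then constructed lattice-free simplices with lattice width $2d - O(\sqrt{d})$, which remains the best known bound, see~\cite{lrr}.

Their proof is the only one we are aware of.
It starts from $d+1$ inequalities on a hyperplane of $\R^{d+1}$, whose coefficients involve the powers of a number $\delta > 1$.
A lemma on cyclic shifts and two summations by parts show that these inequalities describe a bounded lattice-free set.
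The vertices are then given as rational functions in $\delta$ with numerators of degree up to $d+2$, and are checked against each inequality.
Finally, the lattice width is bounded by another such function, which has to be estimated.

In this work, we prove their theorem without these computations, in the following explicit form.

\begin{theorem}
    \label{thmMain}
    For every $d \ge 2$ there is a $d$-dimensional lattice-free simplex $\Delta_d$ with
    \[
        \lw(\Delta_d) = 2d + 3 - \sqrt{8d+8} = 2d - O(\sqrt{d}).
    \]
\end{theorem}

The number $2d + 3 - \sqrt{8d+8}$ is also the estimate at which the proof in~\cite{msw} arrives.
This is no coincidence: our simplices are theirs, shrunk by a factor extremely close to $1$, so their shape and the choice of the parameter are due to~\cite{msw}.
Our contribution is the observation that the shrunken simplices have a description free of powers of $\delta$, together with a direct proof of lattice-freeness from this description.
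The vertices can be read off, and the facet normals are never needed.
Our argument for the lattice width is a shortened form of~\cite[Lem.~6]{msw}.

Section~\ref{secMain} contains the entire proof of Theorem~\ref{thmMain}.
Section~\ref{secBackground} explains the construction and its precise relation to~\cite{msw}, and Section~\ref{secQuestions} lists two open questions.

\section{Wide lattice-free simplices from a bidiagonal map}
\label{secMain}

Let $\eps$ be a parameter with $\frac{1}{d+1} < \eps \le 1$, and set $r := d + 1 - \frac{1}{\eps} > 0$.
We index the coordinates of $\R^{d+1}$ by $0,\dots,d$, and write $\one$ for the all-ones vector and $\unitvec_i$ for the unit vectors.
The set
\[
    T := \left\{ y \in \R^{d+1} : y_0 + \dots + y_d = \tfrac{1}{\eps}, \ y_i \le 1 \text{ for } i = 0,\dots,d \right\}
\]
is the $d$-dimensional simplex with vertices $\one - r \unitvec_0, \dots, \one - r \unitvec_d$.
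We define $\Delta := \varphi(T)$, where $\varphi \colon \R^{d+1} \to \R^d$ is the linear map given by
\[
    \varphi(y)_i := y_i - (1-\eps)\, y_{i-1} \qquad \text{for } i = 1,\dots,d.
\]
We will verify three properties.

\begin{enumerate}[label=(\Alph*),leftmargin=3em]
    \item \label{propSimplex} $\Delta$ is a $d$-dimensional simplex.
    \item \label{propFree} $\Delta$ is lattice-free.
    \item \label{propWidth} $\lw(\Delta) = (2-\eps)\, r$.
\end{enumerate}

Given these, it only remains to choose $\eps$.

\begin{proof}[of Theorem~\ref{thmMain}]
    Let $\Delta_d := \Delta$ for $\eps = \sqrt{2/(d+1)}$.
    By~\ref{propSimplex} and~\ref{propFree}, this is a $d$-dimensional lattice-free simplex, and~\ref{propWidth} yields
    \begin{equation}
        \label{eqWidth}
        \lw(\Delta_d) = (2-\eps) \left( d + 1 - \tfrac{1}{\eps} \right) = 2d + 3 - \eps (d+1) - \tfrac{2}{\eps}.
    \end{equation}
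    Both $\eps(d+1)$ and $2/\eps$ are equal to $\sqrt{2d+2}$. \qed
\end{proof}

The next three lemmas establish~\ref{propSimplex}, \ref{propFree} and~\ref{propWidth}, in this order.

\begin{lemma}
    \label{lemSimplex}
    $\Delta$ is a $d$-dimensional simplex, and each of its interior points has the form $\varphi(y)$ with $y \in T$ and $y_0,\dots,y_d < 1$.
\end{lemma}
\begin{proof}
    If $\varphi(y) = \zero$ and $y \ne \zero$, then $y_0 \ne 0$ and no two entries of $y$ have opposite signs, so $y_0 + \dots + y_d \ne 0$.
    Hence $\varphi$ is injective on the hyperplane containing $T$, and so it restricts to an affine bijection from this hyperplane to $\R^d$.
    Such a map sends $T$ to a simplex, and the relative interior of $T$ onto its interior. \qed
\end{proof}

\begin{lemma}
    \label{lemFree}
    No interior point of $\Delta$ is an integer point.
\end{lemma}
\begin{proof}
    Let $x = \varphi(y)$ with $y \in T$ and $y_0,\dots,y_d < 1$.
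    Define
    \[
        u_0 := -y_0 \qquad \text{and} \qquad u_{i+1} := u_i + \eps y_i \quad \text{for } i = 0,\dots,d.
    \]
    Summing the equations $x_j = y_j - y_{j-1} + \eps y_{j-1}$ over $j = 1,\dots,i$ gives
    \[
        x_1 + \dots + x_i = u_i + y_i \qquad \text{for } i = 0,\dots,d.
    \]
    Since $y \in T$, we have $u_{d+1} = u_0 + 1$, so the integer $m := \lceil u_0 \rceil$ satisfies $u_0 \le m < u_{d+1}$.
    Thus there is some $i \in \{0,\dots,d\}$ with $u_i \le m < u_{i+1}$.
    For this index we have $0 < y_i < 1$, and therefore
    \[
        m < u_i + \eps y_i \le u_i + y_i < m + 1.
    \]
    So $x_1 + \dots + x_i$ is not an integer, and $x \notin \Z^d$. \qed
\end{proof}

\begin{lemma}
    \label{lemWidth}
    For every $c \in \Z^d \setminus \{\zero\}$, we have
    \[
        \max_{x \in \Delta} \langle c,x \rangle - \min_{x \in \Delta} \langle c,x \rangle \ge (2-\eps)\, r,
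    \]
    with equality for $c = (1,0,\dots,0)$.
\end{lemma}
\begin{proof}
    Set $c_0 := c_{d+1} := 0$ and
    \[
        f_i := \langle c, \varphi(\unitvec_i) \rangle = c_i - (1-\eps)\, c_{i+1} \qquad \text{for } i = 0,\dots,d.
    \]
    The vertices of $\Delta$ are the points $\varphi(\one) - r \varphi(\unitvec_i)$, so the left-hand side equals $(\max_i f_i - \min_i f_i)\, r$.
    Replacing $c$ by $-c$ if necessary, we may assume that $c$ has a positive entry.
    Let $c_j$ be the first and $c_k$ the last positive entry.
    Then $c_j, c_k \ge 1$ and $c_{j-1}, c_{k+1} \le 0$, which gives
    \[
        f_k \ge 1 \qquad \text{and} \qquad f_{j-1} \le -(1-\eps).
    \]
    Hence $\max_i f_i - \min_i f_i \ge 2 - \eps$.
    For $c = (1,0,\dots,0)$ we have $f = (\eps - 1, 1, 0, \dots, 0)$, and equality holds. \qed
\end{proof}

\section{A cyclic view}
\label{secBackground}

This section is not needed for Theorem~\ref{thmMain}; it describes where the construction comes from.
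In terms of the unit vectors of $\R^d$, and with $\unitvec_0 := \unitvec_{d+1} := \zero$, we have
\[
    \Delta = \eps \one - r \cdot \conv \{ \unitvec_i - (1-\eps)\, \unitvec_{i+1} : i = 0,\dots,d \}.
\]
For $\eps = 1$ this is the classical example of lattice width $d$, reflected and translated.
As $\eps$ decreases, the lattice width of the convex hull grows from $1$ towards $2$, while the dilation factor $r$ drops from $d$ to $d + 1 - 1/\eps$.
For $\eps$ of order $1/\sqrt{d}$ we gain almost the full factor of $2$ and lose only $O(\sqrt{d})$ in $r$.
For instance, $d = 7$ and $\eps = \frac12$ give the lattice-free simplex with vertices $\frac12 \one - 6 \unitvec_i + 3 \unitvec_{i+1}$ and lattice width $9$.
Simplices with similarly sparse vertices, arranged cyclically, were studied by Doolittle, Katth\"an, Nill \& Santos~\cite{dkns} in their work on empty lattice simplices, following Seb\H{o}~\cite{sebo}.

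To compare with~\cite{msw}, let $\eps = \sqrt{2/(d+1)}$ and $q := 1 - \eps$; their parameter is $\delta = 1/q$.
Given $y$ with $y_0 + \dots + y_d = 1/\eps$, extend it to a sequence of period $d+1$ and put $x_i := y_i - q y_{i-1}$ for all $i \in \Z$.
Then $(x_1,\dots,x_d) = \varphi(y)$ and $x_1 + \dots + x_{d+1} = 1$, and telescoping shows
\[
    x_i + q x_{i-1} + \dots + q^d x_{i-d} = (1 - q^{d+1})\, y_i.
\]
The inequalities in~\cite[Sect.~2]{msw}, after adding $x_1 + \dots + x_{d+1} = 1$ and multiplying by $q^d$, say that the left-hand side is at most $1$ for every $i$.
So the simplex of~\cite{msw} is $\varphi(T')$, where $T'$ arises from $T$ by relaxing $y_i \le 1$ to
\[
    y_i \le \beta := \frac{1}{1 - q^{d+1}}.
\]
It is homothetic to $\Delta_d$, with $r$ replaced by $r + (d+1)(\beta - 1)$.
As $q^{d+1} \le e^{-\sqrt{2d+2}}$, the two lattice widths differ by only $O(d e^{-\sqrt{2d}})$.
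Giving up this amount is what removes all powers of $\delta$ from Section~\ref{secMain}.

If desired, the difference can be recovered in our coordinates, by choosing an extremal partial sum as in~\cite[Lem.~1]{msw}, a form of the cycle lemma~\cite{dm}.
Suppose that $\varphi(y) \in \Z^d$, so that all $x_i$ are integers.
For $i \in \Z$, define $s_i$ by $s_0 = 0$ and $s_i - s_{i-1} = x_i$, and let $u_i := s_i - y_i$.
Both $s_i$ and $u_i$ increase by $1$ over each period, and $u_{i+1} = q u_i + \eps s_i$.
Let $i$ be the smallest index with $s_i \ge 1$.
Then $u_{j+1} \le q u_j$ for all $j < i$, and hence $u_i \le q^{d+1} u_{i-d-1} = q^{d+1}(u_i - 1)$.
This means $u_i \le 1 - \beta$, so $y_i = s_i - u_i \ge \beta$, and $\varphi(y)$ is not an interior point of $\varphi(T')$.

\section{Open questions}
\label{secQuestions}

The lattice width in~\eqref{eqWidth} stays below $2d$ for every admissible $\eps$, so our proof leaves the following question from~\cite{msw} unanswered.

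\begin{prob}
    Does $\flt(d) > 2d$ hold for some $d$?
\end{prob}

The two losses $\eps(d+1)$ and $2/\eps$ in~\eqref{eqWidth} have product $2d+2$, so no other choice of $\eps$ reduces their sum.
It would already be interesting to improve the order of the error term.

\begin{prob}
    Is it true that $\flt(d) \ge 2d - o(\sqrt{d})$?
\end{prob}

\end{document}
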